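\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[hmargin=2.5cm,vmargin=2cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Ex}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathds 1}
\newcommand{\ud}{u^\dagger}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{Convergence of level sets without source conditions\\ in severely ill-posed problems\footnotetext{2020 Mathematics Subject Classification: 47A52, 49Q20, 65J20, 68U10.}}
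\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known results on Hausdorff convergence of level sets in regularized inverse problems rest on a source condition. For Gaussian blur, this condition forbids jumps if the regularizer is a fractional Laplacian, and forces all edges to be analytic if it is the total variation. We show that total variation regularization does not need it. In the plane, for every blur with a radial, positive and log-concave symbol, a parameter rule computed from the data gives Hausdorff convergence of level set boundaries for every bounded shape of finite perimeter. In any dimension and for a wide class of infinitely smoothing operators, sufficiently smooth edges are recovered with the usual parameter choice, with the correct topology, and at a rate whose order grows without bound with their smoothness. Fractional Laplacian regularization, in contrast, saturates at first order and can create spurious components in three dimensions. The proofs combine density estimates at the resolution scale of the operator with a localization inequality for the minimal value of the functional, or with approximate calibrations.
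\end{abstract}

\section{Introduction}
We consider the recovery of an image $\ud$ with sharp edges from noisy measurements $f+n$, where $f=A\ud$, by solving
\begin{equation}\label{eq:min}
\min_u\ \frac12\|Au-f-n\|_{\Hm}^2+\alpha\TV(u).
\end{equation}
Here $\TV$ is the total variation and $A$ is a linear operator with values in a Hilbert space $\Hm$. The operators we have in mind are infinitely smoothing, the model being Gaussian blur. We ask whether the contours of the reconstruction approach those of $\ud$ in Hausdorff distance as $\alpha$ and $n$ vanish. This says more than convergence in a Lebesgue norm, since it excludes small spurious objects of full contrast.

For the total variation, this question was answered by Chambolle, Duval, Peyr\'e and Poon \cite{CDPP} for denoising, and by Iglesias, Mercier and Scherzer \cite{IMS,IM20} for linear inverse problems, under the source condition that $\partial\TV(\ud)$ meets the range of $A^\ast$. With a nondegenerate version of this condition, De Castro, Duval and Petit \cite{DDP} obtain smooth convergence and exact recovery of the number of shapes. For denoising the source condition was removed in \cite{IM21} using comparison principles, which are lost in the presence of an operator. Iglesias and Mercier \cite{IM22} then studied the same question with a squared $H^s$ seminorm in place of $\TV$. They treat discontinuous data in the case of denoising, and smoothing operators under a source condition which makes $\ud$ continuous.

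The combination of discontinuous data and strong smoothing, which is the usual situation in deblurring, is thus largely left open. For Gaussian blur the range of $A^\ast$ consists of analytic functions. A subgradient of $\TV$ at an indicatrix prescribes the mean curvature of the boundary, so the source condition fails for polygons, and even for every $\C^\infty$ shape which is not analytic.

Our first result removes all assumptions on the regularity of the shape. For Gaussian blur in the plane, and more generally for radial log-concave symbols of arbitrarily fast decay, Theorem \ref{thm:plane} gives a choice of $\alpha$, depending only on the data and the noise level, for which
\[
d_H\big(\partial\{u_{\alpha,n}>\theta\},\partial D\big)\to0\quad\text{for all }\theta\in(0,1)
\]
whenever $\ud=\1_D$ and $D$ is a bounded set of finite perimeter. The same method gives uniform convergence away from the edges, with a rate, for piecewise smooth images with corners and junctions (Theorem \ref{thm:cartoon}).

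Our second result is about how precisely smooth edges are located. At noise level $\delta$, an operator resolves frequencies up to some $R$, which is $\sqrt{\log(1/\delta)}$ for Gaussian blur on $\R^d$. Theorem \ref{thm:smooth} shows that above an explicit threshold for $k$, edges of class $\C^k$ are recovered as $\C^1$ graphs, with an error much smaller than $1/R$. In the plane the estimate reads
\[
d_H\big(\partial\{u_{\alpha,n}>\theta\},\partial D\big)\ls C_\eps R^{-(k-1/2)+\eps}\quad\text{for every }\eps>0,
\]
with $\alpha=\delta$ regardless of $k$. On bounded convex domains the theorem covers every kernel of nonzero mean whose Fourier transform decays like a stretched exponential. For Gaussian blur on such a domain, no method can do better than $R^{-k}$ (Proposition \ref{prop:lower}). Finally, Proposition \ref{prop:fractional} continues the comparison between regularizers begun in \cite{IM22}. Under Gaussian blur, the fractional Laplacian smears every smooth edge over a width of order at least $1/R$, and its level sets may fail to converge for a ball in $\R^3$.

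As in \cite{CDPP,IMS}, we use that level sets of minimizers solve a prescribed curvature problem. Without a source condition the curvature need not stay bounded, but we show that it is at most a power of $R$. In the plane this makes the cost of a spurious object at least $c/R$, and the task is to show that the variation of $u_{\alpha,n}$ away from the edges is $o(1/R)$. For rough shapes we bound this variation by an increment of the minimal value of the functional, seen as a monotone function of $R$, and then select $R$ in the manner of Struwe's monotonicity trick \cite{Str}. For smooth shapes we use a Bregman-type estimate \cite{BO} with an approximate subgradient, in the spirit of approximate source conditions \cite{Hof,BHK}. The vector field involved has a length which decreases quadratically away from the edge, a device known from super-resolution \cite{CFG} and from relative entropy methods for interfaces \cite{FHLS}. Related rates are known for the measure of level sets with anisotropic total variation and axis-parallel edges \cite{HW}, and for the estimation of convex bodies from samples with Gaussian errors \cite{BKY}.

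We do not know whether Theorem \ref{thm:plane} holds in higher dimensions or for every choice of $\alpha$. It gives no rate, and its rule may select an $\alpha$ much larger than the noise level. In Theorem \ref{thm:smooth}, the exponent for the measure of the symmetric difference matches our lower bound up to $\eps$, but the one for the Hausdorff distance does not.

\subsection{Some notation}
For $F\subset\R^d$ we set $\partial F:=\supp D\1_F$, so that $\1_F$ is a.e.~constant on each connected open set which avoids $\partial F$. Identities and inclusions between level sets are understood up to null sets. If $F$ has locally finite perimeter, we write $\per(F;U)=|D\1_F|(U)$ and $D\1_F=\nu_F|D\1_F|$, so $\nu_F$ is the inner normal. The Hausdorff distance is
\[
d_H(E,F):=\max\Big(\sup_{x\in E}d(x,F),\ \sup_{y\in F}d(y,E)\Big),
\]
and $\osc$ is the essential oscillation. For noninteger $k$, $\C^k$ is the H\"older class.

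The Fourier transform is unitary, and the spectrum of $v$ is $\supp\widehat v$. We fix a real radial Schwartz function $K$ with integral one, spectrum in $B(0,2)$, and $\widehat K$ constant on $B(0,1)$. With $K_\lambda:=\lambda^dK(\lambda\,\cdot)$, the vanishing moments of $K$ give
\begin{equation}\label{eq:jackson}
\|\xi-K_\lambda\ast\xi\|_{L^\infty}\ls C_j\lambda^{-j}\|\xi\|_{\C^j}\quad\text{for all }j\in\mathbb N.
\end{equation}
Constants $c,C>0$ may change from line to line. They may depend on $A$ and $\ud$, but not on $\alpha$ or $n$.

\section{Smoothing operators and their resolution}\label{sec:resolution}
Let $d\gs2$, and let $\Omega$ be either $\R^d$ or a bounded open convex set. Functions on $\Omega$ are extended by zero, $\TV(v):=|Dv|(\R^d)$, and
\[
X:=\big\{v\in L^{d/(d-1)}(\Omega)\ \big|\ \TV(v)<\infty\big\}.
\]
On $X$ we have the Sobolev inequality $\|v\|_{L^{d/(d-1)}}\ls C\TV(v)$. We assume that $A:L^{d/(d-1)}(\Omega)\to\Hm$ is linear and bounded, that $\ud\in X$, and that
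\begin{equation}\label{eq:param}
\|n\|_\Hm\ls\alpha\ls1.
\end{equation}
By the direct method \eqref{eq:min} has minimizers in $X$, and $u_{\alpha,n}$ denotes any of them. For $p\in L^d(\Omega)$ we write $\|p\|_\ast:=\sup\{\int pv\mid v\in X,\ \TV(v)\ls1\}$.

Let $b\gs1$, and let $R=R(\alpha)$ satisfy $R\to\infty$ and $\alpha R^j\to0$ for every $j$ as $\alpha\to0$. We say that $A$ has \emph{resolution $R$ with exponent $b$} if the following two estimates hold for small $\alpha$. First, for every $j\in\mathbb N$, ball $B$, field $\xi\in\C_c^\infty(B;\R^d)$ and $v\in X$,
\begin{equation}\label{eq:R1}\tag{R1}
\Big|\int\xi\cdot Dv\Big|\ls C(j,B)\,R^{-j}\|\xi\|_{\C^j}\big(\TV(v)+\alpha^{-1/2}\|Av\|_\Hm\big).
\end{equation}
Second, for every $z\in\Hm$,
\begin{equation}\label{eq:R2}\tag{R2}
\|A^\ast z\|_{L^\infty(\Omega)}\ls CR^b\big(\|A^\ast z\|_\ast+\alpha^{1/2}\|z\|_\Hm\big).
\end{equation}
Informally, data of accuracy $\sqrt\alpha$ determine the details larger than $1/R$ and do not see those smaller than $1/R^b$. Neither condition involves $\ud$.

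\begin{prop}\label{prop:examples}
Let $\Hm=L^2(\R^d)$, and let $A$ be the convolution with a real kernel, so that $\widehat{Av}=\kappa\widehat v$. Assume that $|\kappa(\omega)|\ls Ce^{-c|\omega|^a}$ for some $a>0$.
\begin{enumerate}
\item[(i)] If $\Omega=\R^d$ and $|\kappa(\omega)|\gs ce^{-C|\omega|^a}$, then $A$ has resolution $R=(\log\frac1\alpha)^{1/a}$ with exponent $b=1$.
\item[(ii)] If $\Omega$ is bounded and $|\kappa|\gs c$ near the origin, then $A$ has resolution $R=\log\frac1\alpha/\log\log\frac1\alpha$ with any exponent $b>2\max(1,1/a)$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $\lambda=\tau R$ with $\tau>0$ a small constant. By the Plancherel theorem,
\[
\Big|\int(K_\lambda\ast\xi)\cdot Dv\Big|\ls C\lambda e^{C(2\lambda)^a}\|\xi\|_{L^2}\|Av\|_\Hm\ls C(B)\,\alpha^{-1/4}\|\xi\|_{L^\infty}\|Av\|_\Hm.
\]
Together with \eqref{eq:jackson} this gives \eqref{eq:R1}. Next, testing with translates of $K_\lambda$ shows that $|K_\lambda\ast p|\ls\TV(K_\lambda)\|p\|_\ast=C\lambda\|p\|_\ast$. Estimating $p-K_\lambda\ast p$ by the $L^1$ norm of its Fourier transform, we find for any $\lambda>0$ that
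\begin{equation}\label{eq:bernstein}
\|A^\ast z\|_{L^\infty}\ls C\lambda\|A^\ast z\|_\ast+C\|\kappa\|_{L^2(\{|\omega|>\lambda\})}\|z\|_\Hm.
\end{equation}
Taking for $\lambda$ a large multiple of $R$ yields \eqref{eq:R2}.

(ii) We use polynomials instead of band-limited functions. The coefficients of a polynomial of degree at most $2N$ are bounded by $C^N$ times its $L^2$ norm on a fixed ball, as one sees from its Legendre expansion on an inscribed cube. We apply this to the Taylor polynomial of degree $2N$ of $\widehat v$ at the origin, on a ball where $|\kappa|\gs c$. The Taylor remainder there is at most $C^N\|v\|_{L^1}/(2N)!$, and $\|v\|_{L^1}\ls C\TV(v)$. Since $(N!)^2\ls(2N)!$, we get for all multi-indices with $|\beta|\ls N$ that
\[
\Big|\int x^\beta v\Big|\ls C^N\Big(N!\,\|Av\|_\Hm+\frac{\TV(v)}{N!}\Big).
\]
By Jackson's theorem \cite{BBL}, there is a polynomial field $Q$ of degree at most $N$ with $|\xi-Q|\ls C_jN^{-j}\|\xi\|_{\C^j}$ on a fixed cube containing $\overline\Omega$. Writing $\int\xi\cdot Dv=\int(\xi-Q)\cdot Dv-\int v\dive Q$ we obtain
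\[
\Big|\int\xi\cdot Dv\Big|\ls C_j\|\xi\|_{\C^j}\Big(\Big(N^{-j}+\frac{C^N}{N!}\Big)\TV(v)+C^NN!\,\|Av\|_\Hm\Big).
\]
For $N=\lfloor R/4\rfloor$ and $\alpha$ small we have $C^NN!\ls\alpha^{-1/3}$, and \eqref{eq:R1} follows.

For \eqref{eq:R2}, note that $p=A^\ast z$ is the restriction to $\Omega$ of the function with Fourier transform $\overline\kappa\,\widehat z$. If $\lambda$ is a large multiple of $(\log\frac1\alpha)^{1/a}$, the frequencies above $\lambda$ contribute at most $\alpha\|z\|_\Hm$ in $L^\infty$. On $\Omega$, the remaining part differs from its Taylor polynomial $Q$ of degree $N$ by at most $(C\lambda)^{N+1}\|z\|_\Hm/(N+1)!$. If $N$ is a large multiple of $\lambda+\log\frac1\alpha$, we therefore have
\[
\|p-Q\|_{L^\infty(\Omega)}\ls2\alpha\|z\|_\Hm,\qquad\|Q\|_\ast\ls\|p\|_\ast+C\alpha\|z\|_\Hm.
\]
Markov's inequality on convex bodies \cite{Wil} states that $\|\nabla Q\|_{L^\infty(\Omega)}\ls CN^2\|Q\|_{L^\infty(\Omega)}$. Hence, if $|Q|$ attains its maximum over $\overline\Omega$ at $x_0$ and $r=cN^{-2}$, then $|Q-Q(x_0)|\ls|Q(x_0)|/2$ on $G=\Omega\cap B(x_0,r)$. By convexity $|G|\gs cr^d$ and $\per(G)\ls Cr^{d-1}$. Testing with $\1_G$ gives $\|Q\|_{L^\infty(\Omega)}\ls CN^2\|Q\|_\ast$, and we conclude because $N^2\ls CR^b$.
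\end{proof}

\begin{example}
Case (i) contains Gaussian blur, or equivalently the backward heat equation ($a=2$), and the downward continuation of harmonic functions ($a=1$). Case (ii) also contains the band-limited kernels of diffraction-limited optics.
\end{example}

\section{Optimality conditions and density estimates}
In this section we collect standard consequences of minimality. From now on we abbreviate $u=u_{\alpha,n}$ and $F_\theta=\{u>\theta\}$.

\begin{lemma}[A priori bounds]\label{lem:apriori}
Let $z=(f+n-Au)/\alpha$ and $p=A^\ast z$. Then
\[
\TV(u)\ls\TV(\ud)+\frac\alpha2,\qquad\|A(u-\ud)\|_\Hm\ls C\alpha^{1/2},\qquad\|z\|_\Hm\ls C\alpha^{-1/2}.
\]
Moreover $\|p\|_\ast\ls1$ and $\int pu=\TV(u)$.
\end{lemma}
\begin{proof}
Comparing with $\ud$ and using \eqref{eq:param} gives $\frac12\|Au-f-n\|_\Hm^2+\alpha\TV(u)\ls\frac12\alpha^2+\alpha\TV(\ud)$, which implies the three bounds. The optimality condition is $\TV(v)\gs\TV(u)+\int p(v-u)$ for all $v\in X$. The last two claims follow from it because $\TV$ is one-homogeneous.
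\end{proof}

We call a set $F$ of locally finite perimeter a \emph{$\Lambda$-minimizer} if
\[
\per(F;B)\ls\per(G;B)+\Lambda|F\Delta G|
\]
for every ball $B$ and every $G$ with $F\Delta G\Subset B$. The next lemma follows \cite{CDPP,IMS}.

\begin{lemma}[Level sets]\label{lem:levels}
If $\|p\|_{L^\infty(\Omega)}\ls\Lambda$, then $F_\theta$ is a $\Lambda$-minimizer for every $\theta\neq0$.
\end{lemma}
\begin{proof}
Extend $p$ by zero. If $G$ has finite measure, then $\|p\|_\ast\ls1$ and the convexity of $\Omega$ give $|\int_Gp|\ls\per(G\cap\Omega)\ls\per(G)$. By the coarea and layer cake formulas, the identity $\int pu=\TV(u)$ then forces $\per(F_\theta)=\int_{F_\theta}p$ for a.e.~$\theta>0$. This extends to all $\theta>0$ by approximating $\theta$ from above and using lower semicontinuity. Consequently
\[
\per(G)\gs\int_Gp\gs\per(F_\theta)-\Lambda|F_\theta\Delta G|.
\]
For $\theta<0$ the same argument applies to the complement of $F_\theta$ and to $-p$.
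\end{proof}

We will use the following parts of the regularity theory for such sets.

\begin{prop}[{\cite[Thms.~21.11, 21.14, 26.5, 26.6 and Prop.~21.13]{Mag}}]\label{prop:regularity}\leavevmode
\begin{enumerate}
\item[(a)] If $F$ is a $\Lambda$-minimizer, $x\in\partial F$ and $r\ls1/\Lambda$, then $\per(F;B(x,r))\gs c(d)r^{d-1}$.
\item[(b)] Any sequence of $1$-minimizers $F_i$ with $0\in\partial F_i$ has a subsequence converging in $L^1_{\mathrm{loc}}$ to a $1$-minimizer $F$ with $0\in\partial F$. Along it, $D\1_{F_i}$ and $|D\1_{F_i}|$ converge locally weakly-$\ast$ to $D\1_F$ and $|D\1_F|$.
\item[(c)] If this limit is a half-space, then for large $i$ the boundary $\partial F_i$ is a $\C^1$ hypersurface near $0$, and $\nu_{F_i}(0)\to\nu_F$.
\end{enumerate}
\end{prop}

\section{Geometric convergence for arbitrary planar shapes}\label{sec:plane}
In this section $\Omega=\R^2$, $\Hm=L^2(\R^2)$, and
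\begin{equation}\label{eq:logconcave}
\widehat{Av}(\omega)=e^{-\Phi(|\omega|)}\,\widehat v(\omega),\quad\text{with }\Phi:[0,\infty)\to\R\text{ convex and strictly increasing}.
\end{equation}
We extend $\Phi$ by $\Phi(0)$ to negative arguments, which preserves convexity, and note that
\begin{equation}\label{eq:slope}
\Phi(r+t)-\Phi(r)\gs ct\quad\text{for }r\gs1,\ t\gs0.
\end{equation}
It is convenient to take $R$ as the independent variable. We set $\alpha(R):=e^{-2\Phi(R)}$ and
\[
V(R):=\min_{v\in X}\ \frac{\|Av-f-n\|_\Hm^2}{2\alpha(R)}+\TV(v).
\]
The function $V$ is nondecreasing and can be computed from the data. If $\|n\|_\Hm\ls\alpha(R)$, then
\begin{equation}\label{eq:Vbound}
0\ls V(R)\ls\TV(\ud)+\alpha(R)/2.
\end{equation}

Our plan is to replace $u$ by $\ud$ near a point $x_0$. A compactly supported cutoff would move part of the error to low frequencies, where the fidelity term is exponentially large. We therefore use band-limited weights.

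\begin{lemma}[Weights]\label{lem:weights}
Let $x_0\in\R^2$, $\ell\in(0,1]$, let $m\gs1$ be an integer, and set $L=m/\ell$. There is a smooth function $\varphi:\R^2\to(0,1]$, with spectrum in $\overline B(0,L)$ and $\varphi(x_0)=1$, such that
\[
|\nabla\varphi|\ls L\varphi,\qquad\|\nabla\varphi\|_{L^2}\ls CL,\qquad\varphi\ls q_\sigma^m\ \text{ outside }B(x_0,\sigma\ell)
\]
for all $\sigma>0$. Here $q_\sigma<1$ depends only on $\sigma$.
\end{lemma}
\begin{proof}
Let $\zeta(x)=\int\cos(\omega\cdot x)\mu(\omega)\dd\omega$, where $\mu$ is a smooth even probability density supported in $B(0,1/2)$. Then $\zeta$ is a Schwartz function with $\zeta(0)=1$, $|\zeta|<1$ elsewhere, and $|\nabla\zeta|\ls1/2$. The function $\psi=(1+\zeta^2)/2$ has spectrum in $\overline B(0,1)$ and satisfies $|\nabla\psi|\ls1/2\ls\psi$. We take $\varphi(x)=\psi((x-x_0)/\ell)^m$ and $q_\sigma=\sup_{|x|\gs\sigma}\psi(x)$.
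\end{proof}

Multiplication by $\varphi$ shifts frequencies by at most $L$. It therefore produces a good competitor for the problem with a slightly smaller $R$, and this leads to the main estimate of the section.

\begin{lemma}[Localization]\label{lem:local}
Let $R$ be large, $\|n\|_\Hm\ls\alpha(R)$ and $u=u_{\alpha(R),n}$. Let $\varphi$ be as in Lemma \ref{lem:weights} with $L\ls R^{3/4}$, and let $B=B(x_0,1/R)$. Then
\begin{equation}\label{eq:local}
\begin{aligned}
\|u-\ud\|_{L^\infty(B)}\ls{}&CR\Big(V(R)-V(R-2L-1)+\int\varphi\dd|D\ud|\Big)\\
&+\osc_B\ud+C\big(R^{-1}+R^3e^{-cL}\big).
\end{aligned}
\end{equation}
The constants and the lower bound for $R$ depend only on $\Phi$ and $\TV(\ud)$.
\end{lemma}
\begin{proof}
Let $v=u-\ud$, $R'=R-2L-1$ and $M=\int\varphi\dd(|Du|+|D\ud|)$. Lemma \ref{lem:apriori} and the Sobolev inequality give
\begin{equation}\label{eq:vbounds}
\|v\|_{L^2}+\TV(v)\ls C,\qquad\|Av\|_\Hm\ls Ce^{-\Phi(R)}.
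\end{equation}

\emph{Step 1: a weighted Poincar\'e inequality.} The function $v_\flat=K_{R/4}\ast v$ has spectrum in $B(0,R/2)$, so $\|v_\flat\|_{L^2}\ls Ce^{\Phi(R/2)-\Phi(R)}$. By \eqref{eq:slope} and the bound on the spectrum,
\begin{equation}\label{eq:flat}
\|v_\flat\|_{H^1}+\|v_\flat\|_{L^\infty}\ls Ce^{-cR}.
\end{equation}
Since $|\nabla\log\varphi|\ls L$, for every $y\in\R^2$ we have
\[
\int\varphi(x)|v(x)-v(x-y)|\dd x\ls|y|\int_0^1\!\!\int\varphi(x+ty)\dd|Dv|(x)\dd t\ls|y|\min\big(e^{L|y|}M,\,C\big).
\]
We integrate this against $|K_{R/4}(y)|$, using the first bound for $|y|\ls1/L$ and the second one otherwise. As $K$ is a Schwartz function and $R/L\gs R^{1/4}$, the result is
\begin{equation}\label{eq:poincare}
\int\varphi|v-v_\flat|\ls CR^{-1}M+CR^{-3}.
\end{equation}
In particular,
\begin{equation}\label{eq:gradterm}
\int|\nabla\varphi||v|\ls L\int\varphi|v-v_\flat|+\|\nabla\varphi\|_{L^2}\|v_\flat\|_{L^2}\ls CR^{-1/4}M+CR^{-2}.
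\end{equation}

\emph{Step 2: the fidelity term.} Write $v=\sum_{0\ls i<R}v_i$, where $\widehat v_0$ is the restriction of $\widehat v$ to $\{|\omega|\gs R-1\}$ and, for $i\gs1$, $\widehat v_i$ is its restriction to $\{R-i-1\ls|\omega|<R-i\}$. By \eqref{eq:vbounds}, $\|v_i\|_{L^2}\ls Ce^{\Phi(R-i)-\Phi(R)}$ for all $i$. The spectrum of $(1-\varphi)v_i$ lies in $\{|\omega|\gs R-i-1-L\}$, so
\[
\big\|A\big((1-\varphi)v_i\big)\big\|_\Hm\ls Ce^{\Phi(R-i)-\Phi(R-i-1-L)-\Phi(R)}\ls Ce^{-\Phi(R-1-L)}.
\]
The last inequality holds because the increments of a convex function are nondecreasing. Summing over $i$, and using \eqref{eq:slope} with $R-1-L=R'+L$, we find
\begin{equation}\label{eq:leak}
\frac{\|A((1-\varphi)v)\|_\Hm^2}{\alpha(R')}\ls CR^2e^{-cL}.
\end{equation}

\emph{Step 3: comparison.} Let $\tilde u=(1-\varphi)u+\varphi\ud$. Then
\[
A\tilde u-f=A\big((1-\varphi)v\big),\qquad D\tilde u=(1-\varphi)Du+\varphi D\ud-v\nabla\varphi.
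\]
We use $\tilde u$ as a competitor for $V(R')$. Since $\|n\|_\Hm^2/\alpha(R')\ls\alpha(R)\ls CR^{-2}$, the estimates \eqref{eq:gradterm} and \eqref{eq:leak} yield
\[
V(R')\ls\TV(u)-M+2\int\varphi\dd|D\ud|+CR^{-1/4}M+C\big(R^{-2}+R^2e^{-cL}\big).
\]
As $\TV(u)\ls V(R)$, for large $R$ this becomes
\begin{equation}\label{eq:Mbound}
M\ls2\big(V(R)-V(R')\big)+4\int\varphi\dd|D\ud|+C\big(R^{-2}+R^2e^{-cL}\big).
\end{equation}

\emph{Step 4: from variation to oscillation.} By \eqref{eq:slope}, the $L^2$ norm of $e^{-\Phi(|\omega|)}$ on $\{|\omega|>2R\}$ is at most $Ce^{-\Phi(R)}$. Thus \eqref{eq:bernstein} with $\lambda=2R$ and Lemma \ref{lem:apriori} give $\|p\|_{L^\infty}\ls\Lambda:=CR$, where we may assume $C\gs1$. If $\theta\neq0$ lies strictly between the essential infimum and supremum of $u$ on $B$, then $\partial F_\theta$ meets $B$. In that case $\per(F_\theta;B(x_0,2/R))\gs c/R$, by Lemma \ref{lem:levels} and Proposition \ref{prop:regularity}(a). On $B(x_0,2/R)$ we have $\varphi\gs e^{-2L/R}\gs1/2$, so the coarea formula gives
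\[
\osc_Bu\ls CR\,|Du|\big(B(x_0,2/R)\big)\ls CRM.
\]
By \eqref{eq:flat} and \eqref{eq:poincare}, the mean of $|v|$ over $B$ is at most $CRM+CR^{-1}$. The norm $\|v\|_{L^\infty(B)}$ is bounded by this mean plus the oscillations of $u$ and $\ud$, and \eqref{eq:local} follows from \eqref{eq:Mbound}.
\end{proof}

To use \eqref{eq:local} we need increments of $V$ of size $o(1/R)$, over intervals somewhat longer than $\log R$. Boundedness of $V$ is just enough to find them. We define
\[
R_0=1,\qquad L_j=\big\lceil\log(j+15)\log\log(j+15)\big\rceil,\qquad R_j=R_{j-1}+2L_j+1.
\]
Then $R_j$ is comparable to $j\log j\log\log j$ for large $j$, and therefore
\begin{equation}\label{eq:grid}
\frac{L_j}{\log R_j}\to\infty,\qquad\sum_j\frac1{R_j}=\infty.
\end{equation}
Given a small noise level $\delta>0$ with $\|n\|_\Hm\ls\delta$, let $J$ be the largest index with $\alpha(R_J)\gs\delta$. Our parameter choice is
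\begin{equation}\label{eq:rule}
\alpha=\alpha(R_j),\quad\text{where }j\in\{1,\dots,J\}\text{ minimizes }\ R_j\big(V(R_j)-V(R_{j-1})\big)+\frac1j.
\end{equation}

\begin{theorem}\label{thm:plane}
Let $A$ be given by \eqref{eq:logconcave}, let $\ud\in X$ and $\|n\|_\Hm\ls\delta$, and choose $\alpha$ by \eqref{eq:rule}. Then, as $\delta\to0$,
\[
\|u_{\alpha,n}-\ud\|_{L^\infty(\{d(\cdot,\,\supp D\ud)>\sigma\})}\to0\quad\text{for every }\sigma>0.
\]
If $\ud=\1_D$, where $D\subset\R^2$ is any bounded set of finite perimeter and positive measure, then
\[
d_H\big(\partial\{u_{\alpha,n}>\theta\},\partial D\big)\to0\quad\text{for every }\theta\in(0,1).
\]
\end{theorem}
\begin{proof}
The increments $\Delta_i=V(R_i)-V(R_{i-1})$ are nonnegative, and $\sum_{i\ls J}\Delta_i\ls C$ by \eqref{eq:Vbound}. For any $i_0\ls J$, the minimum in \eqref{eq:rule} is thus at most
\[
\frac1{i_0}+\min_{i_0\ls i\ls J}R_i\Delta_i\ls\frac1{i_0}+C\Big(\sum_{i=i_0}^J\frac1{R_i}\Big)^{-1}.
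\]
Since $J\to\infty$ as $\delta\to0$, \eqref{eq:grid} shows that this minimum tends to zero. Hence the selected index satisfies $j\to\infty$ and $R_j\Delta_j\to0$.

Let $d(x_0,\supp D\ud)>\sigma$. We apply Lemma \ref{lem:local} with $R=R_j$, $\ell=1$ and $m=L_j$. For small $\delta$ the function $\ud$ is constant on $B(x_0,1/R_j)$, and so
\[
\|u-\ud\|_{L^\infty(B(x_0,1/R_j))}\ls C\big(R_j\Delta_j+R_jq_\sigma^{L_j}+R_j^{-1}+R_j^3e^{-cL_j}\big).
\]
The right hand side is independent of $x_0$ and tends to zero by \eqref{eq:grid}. This proves the first claim.

Now let $\ud=\1_D$, and fix $\theta\in(0,1)$ and $\sigma>0$. For small $\delta$, the first claim shows that $F_\theta$ and $D$ coincide in $\{d(\cdot,\partial D)>\sigma\}$. Hence $\partial F_\theta\subset\{d(\cdot,\partial D)\ls\sigma\}$. For the other half of the distance, note that $u\to\1_D$ in $L^1_{\mathrm{loc}}$. Indeed, in the notation of the previous proof, $\|v-v_\flat\|_{L^1}\ls C\TV(v)/R_j$ and \eqref{eq:flat} holds. Cover the compact set $\partial D$ by finitely many balls of radius $\sigma$ centered on it. Each of them meets both $D$ and its complement in positive measure. For small $\delta$ the same is true with $F_\theta$ in place of $D$, so each ball meets $\partial F_\theta$. Altogether, $d_H(\partial F_\theta,\partial D)\ls2\sigma$.
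\end{proof}

\begin{remark}
The dimension matters in Step 4 of Lemma \ref{lem:local}. In $\R^d$ a spurious object costs only $R^{1-d}$, which is integrable at infinity if $d\gs3$. Boundedness of $V$ then no longer provides small enough increments.
\end{remark}

\subsection{Convergence rates for piecewise smooth ideal data}
With some control on the edges, we can allow $\ud$ to vary between them, and it suffices to look for the parameter in a window $[R/2,R]$. Let $\eta$ be a smooth even probability density supported in $B(0,1)$, and let $\eta_\rho=\rho^2\eta(\rho\,\cdot)$. We assume that
\begin{equation}\label{eq:cartoon}
\ud\text{ has compact support and }\TV(\ud)-\TV(\eta_\rho\ast\ud)\ls C/\rho\ \text{ for }\rho\gs1.
\end{equation}

\begin{example}
Consider finitely many $\C^2$ arcs which meet only at their endpoints, and at nonzero angles. Let $\ud$ be compactly supported and of class $\C^2$ up to the boundary in each of the regions they delimit. Then \eqref{eq:cartoon} holds. To see this, write the difference as the integral of $\eta_\rho\ast|D\ud|-|\eta_\rho\ast D\ud|$. The integrand is $O(\rho)$ within distance $C/\rho$ of the endpoints. It is $O(1)$ in the rest of the $1/\rho$-neighbourhood of the arcs, because the jump and the normal are Lipschitz along each arc. Elsewhere it is $O(1/\rho)$.
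\end{example}

\begin{theorem}\label{thm:cartoon}
Let $A$ be given by \eqref{eq:logconcave}, and let $\ud\in X$ satisfy \eqref{eq:cartoon} and be locally Lipschitz in an open set $U$. Let $\|n\|_\Hm\ls\alpha(R)$ and $L=\lceil\log^2R\rceil R^{3/5}$. Among the numbers $r=R-i(2L+1)\gs R/2$ with $i=0,1,\dots$, choose one minimizing $V(r)-V(r-2L-1)$. Then for every $U'\Subset U$ and all large $R$,
\[
\|u_{\alpha(r),n}-\ud\|_{L^\infty(U')}\ls C(U')\,R^{-1/5}.
\]
\end{theorem}
\begin{proof}
Let $\rho=R^{9/10}$. Let $\xi_0$ be the direction of $\nabla(\eta_\rho\ast\ud)$ where this gradient is nonzero, and zero elsewhere, and set $\xi=\eta_\rho\ast\xi_0$. Then $\xi$ is supported in a fixed ball, and
\[
|\xi|\ls1,\qquad\|\xi\|_{\C^j}\ls C_j\rho^j,\qquad\int\xi\cdot D\ud=\TV(\eta_\rho\ast\ud).
\]
Let $u'$ be the minimizer for $V(R/4)$ and $v=u'-\ud$. We use \eqref{eq:jackson} with $j=9$, and \eqref{eq:flat} with $R/4$ in place of $R$, to get
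\[
\Big|\int\xi\cdot Dv\Big|\ls\|\xi-K_{R/16}\ast\xi\|_{L^\infty}\TV(v)+\|\xi\|_{L^2}\|\nabla(K_{R/16}\ast v)\|_{L^2}\ls CR^{-9/10}.
\]
Therefore $V(R/4)\gs\TV(u')\gs\int\xi\cdot Du'\gs\TV(\ud)-CR^{-9/10}$, and by \eqref{eq:Vbound} we have $V(R)-V(R/4)\ls CR^{-9/10}$. There are at least $cR/L$ candidates for $r$, so the selected one satisfies
\[
V(r)-V(r-2L-1)\ls CLR^{-19/10}\ls CR^{-6/5}.
\]
We apply Lemma \ref{lem:local} at this $r$, with $x_0\in U'$, $\ell=R^{-3/5}$ and $m=\lceil\log^2R\rceil$. Here $\int\varphi\dd|D\ud|\ls C\ell^2+Cq_1^m\ls CR^{-6/5}$ and $\osc_B\ud\ls C/R$, which gives the claim.
\end{proof}

\section{Geometric convergence to smooth edges}\label{sec:smooth}
We return to the setting of Section \ref{sec:resolution}, in any dimension, and assume that $A$ has resolution $R$ with exponent $b$. Only \eqref{eq:param} is required of $\alpha$. By \eqref{eq:R2} and Lemmas \ref{lem:apriori} and \ref{lem:levels}, the sets $F_\theta$ with $\theta\neq0$ are $\Lambda$-minimizers for
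\[
\Lambda:=CR^b\gs R.
\]
Moreover, $u-\ud\to0$ in $L^1_{\mathrm{loc}}$ as $\alpha\to0$. Indeed, these differences are bounded in $X$, and by \eqref{eq:R1} any limit of them has zero derivative, so it vanishes.

Let $k>1$. We say that $\ud\in X$ is \emph{piecewise constant with $\C^k$ edges} if there are a smooth closed $(d-1)$-manifold $S$, not necessarily connected, a smooth embedding $\Psi:S\times[-2,2]\to\Omega$, and $g\in\C^k(S)$ with $|g|\ls1/2$, such that $\ud$ is locally constant outside
\[
\Gamma:=\{\Psi(y,g(y))\mid y\in S\}
\]
and jumps upwards across $\Gamma$ as the second coordinate increases. Any function in $X$ which is locally constant outside a closed $\C^k$ hypersurface of $\Omega$ has this form: one obtains $\Psi$ by flowing a smooth approximation of the jump set along a smooth transversal field. We use $(y,t)$ as coordinates on the image of $\Psi$. If $\theta$ is not a value of $\ud$, the boundary of $E_\theta:=\{\ud>\theta\}$ is the graph of $g$ over a union $S_\theta$ of components of $S$.

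Fix a small $\eps_0>0$ and let $\rho=R^{1-\eps_0}$. Mollifying in charts with a kernel having vanishing moments, we find $g_\rho\in\C^\infty(S)$ with
\begin{equation}\label{eq:grho}
\rho\|g-g_\rho\|_{L^\infty}+\|\nabla(g-g_\rho)\|_{L^\infty}\ls C\rho^{1-k},\qquad\|g_\rho\|_{\C^{j+1}}\ls C_j\rho^j\ \text{ for }j\gs0.
\end{equation}
Let $\chi(r)=\exp(-r^2/(1-r^2))$ for $|r|<1$, and $\chi(r)=0$ otherwise. For $|r|\ls1$ we have $r^2\ls1-\chi(r)\ls Cr^2$. We define
\[
P:=t-g_\rho(y),\qquad\nu_\rho:=\frac{\nabla P}{|\nabla P|},\qquad\xi:=\chi(\rho P)\,\nu_\rho,
\]
where $\nabla P$ is the Euclidean gradient and $\xi$ is extended by zero. For large $\rho$, this field is supported in $T:=\Psi(S\times[-1,1])$ and satisfies $|\xi|\ls1$ and $\|\xi\|_{\C^j}\ls C_j\rho^j$. We measure the failure of $\xi$ to calibrate $F_\theta$ by
\[
\Ex(\theta):=\int\big(1-\xi\cdot\nu_{F_\theta}\big)\dd|D\1_{F_\theta}|\gs0.
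\]
In $T$, every unit vector $\nu$ satisfies
\begin{equation}\label{eq:split}
1-\xi\cdot\nu=1-\chi(\rho P)+\tfrac12\chi(\rho P)\,|\nu-\nu_\rho|^2.
\end{equation}

\begin{lemma}[Approximate calibration]\label{lem:calibration}
We have $\int_\R\Ex(\theta)\dd\theta\ls C\rho^{2-2k}$.
\end{lemma}
\begin{proof}
By the coarea formula, the integral equals
\[
\TV(u)-\int\xi\cdot Du=\big(\TV(u)-\TV(\ud)\big)+\Big(\TV(\ud)-\int\xi\cdot D\ud\Big)-\int\xi\cdot D(u-\ud).
\]
The first term is at most $\alpha/2$. The second is at most $C\rho^{2-2k}$, by \eqref{eq:grho} and \eqref{eq:split}. By \eqref{eq:R1} and Lemma \ref{lem:apriori}, the third is at most $C_j(\rho/R)^j=C_jR^{-\eps_0j}$ for every $j$.
\end{proof}

\begin{lemma}[Good levels]\label{lem:good}
Assume that $\rho^{2-2k}\Lambda^{d-1}\to0$. Let $\theta$, which may depend on $\alpha$, stay at a fixed positive distance from the values of $\ud$ and satisfy $\Ex(\theta)\ls C\rho^{2-2k}$. Then for small $\alpha$ there is $h\in\C^1(S_\theta)$ such that $F_\theta\Delta E_\theta$ is the region between the graphs of $g$ and $h$ over $S_\theta$. Moreover, $w=h-g_\rho$ satisfies
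\begin{equation}\label{eq:wbounds}
\|w\|_{\C^1(S_\theta)}\ls1,\qquad\int_{S_\theta}\rho^2w^2+|\nabla w|^2\ls C\rho^{2-2k}.
\end{equation}
\end{lemma}
\begin{proof}
Write $F=F_\theta$. Take any sequence $\alpha\to0$ and points $x_\alpha\in\partial F$. The sets $G_\alpha=\Lambda(F-x_\alpha)$ are $1$-minimizers. Along a subsequence they converge to some $G$ as in Proposition \ref{prop:regularity}(b), and $\xi(x_\alpha)\to\bar\xi$ with $|\bar\xi|\ls1$. Since $\rho/\Lambda\to0$, the fields $\xi_\alpha=\xi(x_\alpha+\cdot/\Lambda)$ converge locally uniformly to $\bar\xi$. Furthermore,
\[
\int\big(1-\xi_\alpha\cdot\nu_{G_\alpha}\big)\dd|D\1_{G_\alpha}|=\Lambda^{d-1}\Ex(\theta)\to0.
\]
The integrand is nonnegative, so $|D\1_G|=\bar\xi\cdot D\1_G$. This measure is nonzero because $0\in\partial G$. It follows that $|\bar\xi|=1$ and that $G$ is a half-space with inner normal $\bar\xi$. The sequence was arbitrary, so Proposition \ref{prop:regularity}(c) shows that $\partial F$ is a $\C^1$ hypersurface for small $\alpha$, and that
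\[
\sup_{\partial F}|\nu_F-\xi|\to0.
\]
In particular $\partial F$ is a compact subset of $\{|P|<1/\rho\}$, on which $\chi(\rho P)\to1$ and $\nu_F-\nu_\rho\to0$ uniformly.

Hence $\nu_F\cdot\partial_t\Psi>0$ on $\partial F$. A curve $t\mapsto\Psi(y,t)$ thus crosses $\partial F$ transversally and enters $F$ at every crossing, so it crosses at most once. The projection of $\partial F$ to $S$ is therefore an injective local diffeomorphism defined on a compact manifold. This means that $\partial F$ is the graph of a $\C^1$ function $h$ over a union $S'$ of components of $S$, with $F$ lying above it.

Both $\1_F$ and $\1_{E_\theta}$ are constant on each of the finitely many components of $\R^d\setminus T$. Since $u-\ud\to0$ in $L^1_{\mathrm{loc}}$, they agree there for small $\alpha$. Comparing their values on the two sides of each component of $T$ gives $S'=S_\theta$, and with it the description of $F\Delta E_\theta$.

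Finally, at a point of $\partial F$, the vectors $\nu_F$ and $\nu_\rho$ are the unit normals of graphs with slopes $\nabla h$ and $\nabla g_\rho$. The map from slopes to normals is a diffeomorphism onto an open hemisphere, $\nabla g_\rho$ is bounded, and the two normals are uniformly close. So $|\nabla w|\ls C|\nu_F-\nu_\rho|$. Since also $P=w$ on $\partial F$, the estimates \eqref{eq:wbounds} follow from \eqref{eq:split} and the bound on $\Ex(\theta)$.
\end{proof}

An arbitrary level is now handled by trapping it between two good ones.

\begin{theorem}\label{thm:smooth}
Let $A$ have resolution $R$ with exponent $b$, and let $\ud$ be piecewise constant with $\C^k$ edges. Set
\[
\gamma:=k-\frac12\ \text{ if }d=2,\qquad\gamma:=\frac{2(k-1)}{d-1}\ \text{ if }d\gs3,
\]
and assume that $\gamma>b$. Let $\theta\in(\min\ud,\max\ud)$ be different from the values of $\ud$, and let $\eps>0$. Then for all small $\alpha$ and $\|n\|_\Hm\ls\alpha$,
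\begin{align}
d_H\big(\partial\{u_{\alpha,n}>\theta\},\partial\{\ud>\theta\}\big)&\ls CR^{-\gamma+\eps},\label{eq:hausrate}\\
\big|\{u_{\alpha,n}>\theta\}\Delta\{\ud>\theta\}\big|&\ls CR^{-k+\eps}.\label{eq:volrate}
\end{align}
Moreover, $\partial\{u_{\alpha,n}>\theta\}$ is the graph of a function on $S_\theta$ which converges to $g$ in $\C^1$.
\end{theorem}
\begin{proof}
The assumption $\gamma>b\gs1$ implies $2(k-1)>b(d-1)$. Thus $\rho^{2-2k}\Lambda^{d-1}\to0$ if $\eps_0$ is small. Let $2\tau$ be the distance from $\theta$ to the values of $\ud$. By Lemma \ref{lem:calibration}, there are $\theta_-\in(\theta-\tau,\theta)$ and $\theta_+\in(\theta,\theta+\tau)$ with $\Ex(\theta_\pm)\ls C\rho^{2-2k}/\tau$. Lemma \ref{lem:good} provides functions $h_\pm$ on $S_\theta$. Let $w$ be either of $h_\pm-g_\rho$.

By \eqref{eq:wbounds}, $\|w\|_{L^2}\ls C\rho^{-k}$ and $\|w\|_{H^1}\ls C\rho^{1-k}$. If $d=2$, then $S$ is one-dimensional and
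\[
\|w\|_{L^\infty}\ls C\|w\|_{L^2}^{1/2}\|w\|_{H^1}^{1/2}\ls C\rho^{1/2-k}.
\]
If $d\gs3$, Morrey's inequality and $\|w\|_{\C^1}\ls1$ give, for any $q>d-1$,
\[
\|w\|_{L^\infty}\ls C\|w\|_{W^{1,q}}\ls C\|w\|_{H^1}^{2/q}\ls C\rho^{-2(k-1)/q}.
\]
We may assume that $\eps<\gamma-b$. Taking $\eps_0$ small and $q$ close to $d-1$, and using \eqref{eq:grho}, we obtain
\[
\|h_\pm-g\|_{L^\infty}\ls\sigma:=CR^{-\gamma+\eps},\qquad\|h_\pm-g\|_{L^1}\ls CR^{-k+\eps}.
\]
Since $F_{\theta_+}\subset F_\theta\subset F_{\theta_-}$ and $E_{\theta_\pm}=E_\theta$, we have
\[
F_\theta\Delta E_\theta\subset(F_{\theta_-}\Delta E_\theta)\cup(F_{\theta_+}\Delta E_\theta).
\]
This proves \eqref{eq:volrate}. It also shows that $F_\theta$ and $E_\theta$ agree outside the layer $\{y\in S_\theta,\ |t-g(y)|\ls\sigma\}$, which therefore contains $\partial F_\theta$. For each $y\in S_\theta$, the curve $t\mapsto\Psi(y,t)$ passes from the exterior to the interior of $F_\theta$ while crossing the layer, so it meets $\partial F_\theta$ there. Hence \eqref{eq:hausrate} holds.

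For the last claim, let $x_\alpha\in\partial F_\theta$, and let $\nu_\alpha$ be the inner normal of $E_\theta$ at the point of $\Gamma$ with the same coordinate $y$. We have $\sigma\Lambda\to0$, and $\nabla g$ is uniformly continuous. So along any subsequence for which $\nu_\alpha$ converges, the sets $\Lambda(F_\theta-x_\alpha)$ converge to the half-space with the limiting normal. By Proposition \ref{prop:regularity}(c), $\partial F_\theta$ is a $\C^1$ hypersurface and $\nu_{F_\theta}(x_\alpha)-\nu_\alpha\to0$. As in Lemma \ref{lem:good} it is then a graph over $S_\theta$, and its slope converges uniformly to $\nabla g$.
\end{proof}

\begin{remark}
The proofs are unchanged if $g$ varies with $\alpha$ in a bounded subset of $\C^k(S)$, while $\Psi$ and the values of $\ud$ are fixed. The estimates are thus uniform over such classes. For $\C^\infty$ edges, $\alpha=\delta$, and any operator from Proposition \ref{prop:examples}, the Hausdorff error decays faster than every power of $1/\log(1/\delta)$.
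\end{remark}

\subsection{Optimality of the rates}
We now check that for Gaussian or band-limited blur on a bounded domain, the exponent $k$ in \eqref{eq:volrate} cannot be increased by any reconstruction method. In the plane, the exponent in \eqref{eq:hausrate} can be increased by at most $1/2$.

\begin{prop}\label{prop:lower}
In the setting of Proposition \ref{prop:examples}(ii), let $a>1$ and $B(0,2)\subset\Omega$. For all small $\delta$ there are sets $D_\pm$, bounded by radial graphs with uniformly bounded $\C^k$ norms, such that $\|A\1_{D_+}-A\1_{D_-}\|_\Hm\ls\delta$ and
\[
\min\big(d_H(\partial D_+,\partial D_-),\ |D_+\Delta D_-|\big)\gs cR(\delta)^{-k}.
\]
\end{prop}
\begin{proof}
Let $\vartheta$ be the polar angle in the $(x_1,x_2)$-plane. Fix a smooth function $\psi\not\equiv0$ on the unit sphere which is independent of $\vartheta$ and vanishes near $\{x_1=x_2=0\}$. For a large integer $N$, set
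\[
D_\pm:=\big\{|x|<1\pm N^{-k}\psi(x/|x|)\cos(N\vartheta)\big\}.
\]
These graphs are bounded in $\C^k$, and both distances between them are at least $cN^{-k}$. Let $Q$ be a polynomial of degree less than $N$. Its integral over $D_+$ rotated by an angle $\vartheta$ is a trigonometric polynomial in $\vartheta$ of degree less than $N$ and period $2\pi/N$, so it is constant. As $D_-$ is a rotation of $D_+$, all moments of $v=\1_{D_+}-\1_{D_-}$ of order less than $N$ vanish. Thus $|\widehat v(\omega)|\ls C(2|\omega|)^N/N!$, and the decay of $\kappa$ gives $\|Av\|_\Hm\ls C^NN^{-(1-1/a)N}$. This is at most $\delta$ if $N$ is a large multiple of $R(\delta)$.
\end{proof}

\subsection{Comparison with fractional Laplacian regularization}
Consider Gaussian blur on $\R^d$, with $\kappa(\omega)=e^{-|\omega|^2/2}$ and $R=\sqrt{\log(1/\alpha)}$. For $s\in(0,1]$, let $u^s_\alpha$ be the minimizer in $H^s(\R^d)$ of
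\[
v\mapsto\|Av-A\1_D\|_{L^2}^2+\alpha\|(-\Delta)^{s/2}v\|_{L^2}^2.
\]
This is the whole space version of the method studied in \cite{IM22}, with exact data. Part (ii) below is an instance of the Pinsky phenomenon \cite{Pin}.

\begin{prop}\label{prop:fractional}\leavevmode
\begin{enumerate}
\item[(i)] If $D$ is bounded with $\C^2$ boundary and $0<\theta_1<\theta_2<1$, then for small $\alpha$
\[
\max_{i=1,2}d_H\big(\partial\{u^s_\alpha>\theta_i\},\partial D\big)\gs c/R.
\]
\item[(ii)] If $D$ is the unit ball of $\R^3$, then $\limsup_{\alpha\to0}d_H\big(\partial\{u^s_\alpha>1/2\},\partial D\big)\gs1$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $\widehat{u^s_\alpha}=m(|\omega|)\widehat{\1_D}$ with $m(r)=(1+\alpha r^{2s}e^{r^2})^{-1}$. In particular, $u^s_\alpha$ is smooth and converges to $\1_D$ in $L^2$. Define $\lambda$ by $\alpha\lambda^{2s}e^{\lambda^2}=1$. Then $\lambda/R\to1$, and
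\begin{equation}\label{eq:sharpcut}
|m(r)-\1_{[0,\lambda]}(r)|\ls e^{-\lambda|r-\lambda|}.
\end{equation}

(i) From $\|\1_D-\1_D(\cdot-y)\|_{L^2}^2\ls C|y|$ we get $\int_{|\omega|>r}|\widehat{\1_D}|^2\ls C/r$. A dyadic decomposition and \eqref{eq:sharpcut} then give $\|\nabla u^s_\alpha\|_{L^2}^2\ls CR$. Suppose that both distances are less than $t$, where $t$ is below a small constant depending on $D$. Each component of $\{d(\cdot,\partial D)>t\}$ then avoids both level set boundaries. By $L^2$ convergence, $u^s_\alpha\gs\theta_2$ on the components inside $D$ and $u^s_\alpha\ls\theta_1$ on the others. Integrating along the normals of $\partial D$ yields $\|\nabla u^s_\alpha\|_{L^2}^2\gs c/t$, so $t\gs c/R$.

(ii) The Fourier transform of the ball and \eqref{eq:sharpcut} give
\[
u^s_\alpha(0)=\frac2\pi\int_0^\infty m(r)\Big(\frac{\sin r}r-\cos r\Big)\dd r=1-\frac2\pi\sin\lambda+o(1).
\]
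Along the sequence of $\alpha$ for which $\sin\lambda=1$, this tends to $1-2/\pi<1/2$. Since $u^s_\alpha\to1$ in $L^2(D)$, the boundary $\partial\{u^s_\alpha>1/2\}$ eventually meets any given ball around the origin.
\end{proof}

\begin{remark}
For the operator and the ball of part (ii), Theorem \ref{thm:smooth} applies with every $k$. Total variation regularization therefore recovers the sphere at every level $\theta\in(0,1)$ as a single closed surface, with an error smaller than any power of $1/R$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BBL} T.~Bagby, L.~Bos, and N.~Levenberg. Multivariate simultaneous approximation. \emph{Constr. Approx.}, 18:569--577, 2002.
\bibitem{BKY} V.-E.~Brunel, J.~M.~Klusowski, and D.~Yang. Estimation of convex supports from noisy measurements. arXiv:1804.09879.
\bibitem{BHK} M.~Burger, T.~Helin, and H.~Kekkonen. Large noise in variational regularization. arXiv:1602.00520.
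\bibitem{BO} M.~Burger and S.~Osher. Convergence rates of convex variational regularization. \emph{Inverse Problems}, 20:1411--1421, 2004.
\bibitem{CFG} E.~J.~Cand\`es and C.~Fernandez-Granda. Super-resolution from noisy data. \emph{J. Fourier Anal. Appl.}, 19:1229--1254, 2013.
\bibitem{CDPP} A.~Chambolle, V.~Duval, G.~Peyr\'e, and C.~Poon. Geometric properties of solutions to the total variation denoising problem. \emph{Inverse Problems}, 33:015002, 2017.
\bibitem{DDP} Y.~De~Castro, V.~Duval, and R.~Petit. Exact recovery of the support of piecewise constant images via total variation regularization. arXiv:2307.03709.
\bibitem{FHLS} J.~Fischer, S.~Hensel, T.~Laux, and T.~M.~Simon. The local structure of the energy landscape in multiphase mean curvature flow: weak-strong uniqueness and stability of evolutions. arXiv:2003.05478.
\bibitem{Hof} B.~Hofmann. Approximate source conditions in Tikhonov--Phillips regularization and consequences for inverse problems with multiplication operators. \emph{Math. Methods Appl. Sci.}, 29:351--371, 2006.
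\bibitem{HW} M.~Holler and B.~Wirth. Exact reconstruction and reconstruction from noisy data with anisotropic total variation. arXiv:2207.04757.
\bibitem{IM20} J.~A.~Iglesias and G.~Mercier. Influence of dimension on the convergence of level-sets in total variation regularization. \emph{ESAIM Control Optim. Calc. Var.}, 26:52, 2020.
\bibitem{IM21} J.~A.~Iglesias and G.~Mercier. Convergence of level sets in total variation denoising through variational curvatures in unbounded domains. \emph{SIAM J. Math. Anal.}, 53:1509--1545, 2021.
\bibitem{IM22} J.~A.~Iglesias and G.~Mercier. Convergence of level sets in fractional Laplacian regularization. arXiv:2201.13281.
\bibitem{IMS} J.~A.~Iglesias, G.~Mercier, and O.~Scherzer. A note on convergence of solutions of total variation regularized linear inverse problems. \emph{Inverse Problems}, 34:055011, 2018.
\bibitem{Mag} F.~Maggi. \emph{Sets of Finite Perimeter and Geometric Variational Problems}. Cambridge University Press, 2012.
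\bibitem{Pin} M.~A.~Pinsky. Pointwise Fourier inversion and related eigenfunction expansions. \emph{Comm. Pure Appl. Math.}, 47:653--681, 1994.
\bibitem{Str} M.~Struwe. The existence of surfaces of constant mean curvature with free boundaries. \emph{Acta Math.}, 160:19--64, 1988.
\bibitem{Wil} D.~R.~Wilhelmsen. A Markov inequality in several dimensions. \emph{J. Approx. Theory}, 11:216--220, 1974.
\end{thebibliography}
\end{document}
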